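# A Finite-Time Analysis of Communicating Markov Decision Processes with Kullback-Leibler Divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether one strategy can be both asymptotically instance-optimal and minimax optimal in communicating Markov decision processes, as is possible in bandit problems. If minimax optimality is meant up to a constant, the answer is no, already with three states and two actions. Up to logarithmic factors, the answer is yes: we give a Kullback-Leibler-based strategy that attains the exact asymptotic constant on every communicating model, for arbitrary payoff distributions on $[0,1]$, and inherits the worst-case bound of any given algorithm.

## 1 Introduction

A player who controls an unknown Markov decision process must earn payoffs and learn the process at the same time. Unlike in a bandit problem, trying an action first requires traveling to the state where it is available. We show that this changes the relation between the two usual notions of optimal regret.

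**Setting.** There are $S$ states and $A$ actions, and $\mathcal X$ is the set of state-action pairs. A model $M$ assigns to each pair $x=(s,a)$ a distribution $\nu_x$ on $[0,1]$, with mean $r_x$, and a distribution $p_x$ on a known set of possible successors. By default this set contains all states; layered sets give episodic problems.

At round $t$, the player is in state $s_t$ and picks an action, which forms a pair $x_t$. The payoff $Y_t\sim\nu_{x_t}$ and the next state $s_{t+1}\sim p_{x_t}$ are then drawn independently. Strategies may be randomized and do not know the horizon. A model is *communicating* if each state can be reached from every other one. Its diameter $D$ is the largest of the minimal expected travel times.

We write $\theta=(r_x,p_x)_{x\in\mathcal X}$ and denote by $\Theta$ the set of all such parameters. A *flow* of $\theta$ is a vector $\eta\ge0$ with $\sum_a\eta_{s,a}=\sum_x\eta_xp_x(s)$ for all $s$. The *gain* $g=g(\theta)$ is the maximum of $\sum_x\eta_xr_x$ over flows of mass one. In a communicating model, it is the best long-run average payoff. The regret is
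$$R_T=Tg-\mathbb E\sum_{t=1}^TY_t .$$
We let $\mathcal X^\star$ be the union of the supports of the maximizing flows, and $\mathcal Z=\mathcal X\setminus\mathcal X^\star$.

**Known lower bounds.** Jaksch et al. (2010) proved that the worst-case regret is at least of order $\sqrt{DSAT}$. Instance-dependent bounds go back to Lai and Robbins (1985) and Burnetas and Katehakis (1996, 1997). To state them, let $\mathcal K$ be the Kullback-Leibler divergence and $E(\nu)$ the mean of $\nu$. Let $\check\nu$ be the image of $\nu$ under $y\mapsto1-y$. We set
$$\mathcal K_{\inf}(\nu,r)=\inf\{\mathcal K(\nu,\nu'):E(\nu')\ge r\},$$
$$I_x(\theta')=\max\bigl\{\mathcal K_{\inf}(\nu_x,r'_x),\ \mathcal K_{\inf}(\check\nu_x,1-r'_x)\bigr\}+\mathcal K(p_x,p'_x).$$
The set $\mathrm{Alt}$ consists of the $\theta'\in\Theta$ that agree with $\theta$ on $\mathcal X^\star$, satisfy $g(\theta')>g$, and have all $I_x(\theta')$ finite. Define
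$$c(M)=\inf\Bigl\{\sum_x\eta_x(g-r_x):\ \eta\text{ is a flow of }\theta,\ \ \sum_x\eta_xI_x(\theta')\ge1\text{ for all }\theta'\in\mathrm{Alt}\Bigr\}.$$
Suppose that a strategy has regret $o(T^\alpha)$ for all $\alpha>0$ on every communicating model. Then, on each of them,
$$\liminf_{T\to\infty}R_T/\log T\ge c(M).\tag{1}$$
This bound is due to Boone and Maillard (2025); Tirinzoni et al. (2021) treated the episodic case. The appendix proves it in our notation. A strategy with $R_T/\log T\to c(M)$ on all communicating models is called *asymptotically optimal*.

**Known upper bounds.** Asymptotically optimal strategies were first obtained under recurrence assumptions (Agrawal et al., 1989; Burnetas and Katehakis, 1997; Graves and Lai, 1997; Ok et al., 2018; Pesquerel and Maillard, 2022). Dong and Ma (2023) and Wagenmaker and Foster (2023) cover episodic problems under regularity conditions. Boone (2025) attained $c(M)$ in communicating models with parametric payoffs.

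A separate line of work addresses the worst case. The bound of Boone and Zhang (2024) has leading term $\sqrt{HSAT}$ up to logarithms, where $H\le D$ is the span of the optimal bias.

**Motivation.** An asymptotic guarantee says nothing at a given horizon, and a worst-case guarantee ignores the instance at hand. In bandit problems no choice is needed: some strategies are asymptotically optimal and also minimax optimal up to a constant (Ménard and Garivier, 2017; Garivier et al., 2022). To our knowledge, whether the two properties are compatible in Markov decision processes has remained open, even up to logarithms.

**Our contribution.** We answer both forms of this question.

- Theorem 1 shows that no asymptotically optimal strategy has worst-case regret $O(\sqrt T)$, even for $S=3$, $A=2$ and $D=2$. More precisely, a worst-case regret of $O(\sqrt T)$ costs a factor of at least $2-2/S$ in the asymptotic constant.
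- Theorem 2 gives an asymptotically optimal strategy that is minimax optimal up to logarithms. It allows arbitrary payoff distributions on $[0,1]$, unknown supports, and any number of optimal policies.

The main tool comes from the bandit analysis of Maillard, Munos and Stoltz (2011). They use level sets of $\mathcal K_{\inf}$, evaluated at the full empirical distribution, as confidence sets, and they absorb the polynomial factor of the method of types in a small slack. We form one such level set jointly over all pairs. It is sharp on rarely visited pairs, which gives the constant $c(M)$. It is also valid at all times in all models, so it can certify the regret of a policy before the policy is played.

**Recent related works.** Boone et al. (2026) study instance-dependent optimality through posterior sampling in episodic problems. Zamir, Zurek and Chen (2026) and Zamir, Boone, Zurek and Chen (2026) sharpen the worst-case bounds.

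Several ingredients below are borrowed. Alternating forced exploration, estimated allocations and tests goes back to Agrawal et al. (1989) and Graves and Lai (1997). Thresholding the estimated gains, and visiting all optimal components with few trips, appear in Boone (2025). Falling back on a safe algorithm is in the spirit of Bubeck and Slivkins (2012). Step 2 of the proof of Theorem 1 is related to lower bounds under limited switching (Cesa-Bianchi et al., 2013).

## 2 Definitions and tools

We use the distance $\|\theta-\theta'\|=\max_x\bigl(|r_x-r'_x|+\|p_x-p'_x\|_1\bigr)$ and write $p_xh=\sum_sp_x(s)h(s)$.

**Gaps.** The gain is the value of a linear program. By duality and strict complementarity (Goldman and Tucker, 1956), there is a function $h$ on the states such that the gaps
$$\Delta_x=g+h(s)-r_x-p_xh,\qquad x=(s,a),$$
vanish on $\mathcal X^\star$ and are positive on $\mathcal Z$. Every flow of $\theta$ satisfies $\sum\eta_x(g-r_x)=\sum\eta_x\Delta_x$. By telescoping,
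$$R_T=\mathbb E\sum_{t\le T}\Delta_{x_t}+\mathbb E\bigl[h(s_{T+1})-h(s_1)\bigr].\tag{2}$$

**Cycles.** A *cycle* is the set of pairs played in a recurrent class of a deterministic stationary policy. Its gain is the mean payoff under its invariant law. These laws are the vertices of the polytope of flows of mass one (Puterman, 1994, Section 8.8). Hence $\mathcal X^\star$ is the union of the collection $\mathcal G^\star$ of cycles with gain $g$. For a cycle $G$, the policy $\pi_G$ plays the action prescribed by $G$ at the states of $G$, and a uniformly random action elsewhere.

**Empirical distributions.** We may assume that each pair has its own i.i.d. sequence of payoffs and successors, read in order. Let $N_x$ be the current number of visits to $x$. The empirical distributions $\hat\nu_x,\hat p_x$ define $\hat\theta$ and $\hat I_x$, just as $\nu_x,p_x$ define $\theta$ and $I_x$. Unvisited pairs receive fixed default values.

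The estimates are *$\rho$-accurate* if, for every $x$, the uniform distance between the distribution functions of $\hat\nu_x$ and $\nu_x$, plus $\|\hat p_x-p_x\|_1$, is at most $\rho$. This implies $\|\hat\theta-\theta\|\le\rho$.

**Kullback-Leibler divergence.** Honda and Takemura (2010) showed that, for $r<1$,
$$\mathcal K_{\inf}(\nu,r)=\max_{0\le u\le1}\int\log\Bigl(1-u+u\,\frac{1-y}{1-r}\Bigr)\,d\nu(y).\tag{3}$$
By data processing, $\mathcal K_{\inf}(\nu,r)$ is at least the divergence between the Bernoulli laws with means $E(\nu)$ and $r$ whenever $r\ge E(\nu)$. Pinsker's inequality then gives
$$\bigl(|r'_x-\hat r_x|+\|p'_x-\hat p_x\|_1\bigr)^2\le3\hat I_x(\theta'),\tag{4}$$
and the same holds without hats.

**Deviation inequalities.** The next two lemmas are proved in the appendix. For $L\ge0$, the current confidence region is
$$\mathcal C(L)=\Bigl\{\theta'\in\Theta:\ \sum_{x:N_x\ge1}\bigl(N_x\hat I_x(\theta')-(S+2)\log(N_x+1)\bigr)_+\le L+SA\Bigr\}.$$

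**Lemma 1.** *In every model, with probability at least $1-e^{-L}$, we have $\theta\in\mathcal C(L)$ at all times.*

The slack is subtracted pair by pair, inside the positive part. A pair visited about $T$ times therefore does not inflate the threshold faced by pairs visited about $\log T$ times.

For $\alpha\in(0,1]$, let $D_\alpha=S\alpha^{-S}$.

**Lemma 2.** *Let $\pi$ be a stationary policy and $\tilde p$ a transition kernel. Assume that, under $(\pi,\tilde p)$, some state can be reached from every state along a path whose steps have probability at least $\alpha$. Let $\mu$ be the invariant law on pairs. Run $\pi$ for $n$ rounds, from any state, under a kernel $p'$ with $\max_x\|p'_x-\tilde p_x\|_1\le\rho$. Then, for $\varphi:\mathcal X\to[0,1]$, the sum $V=\sum_{t\le n}(\varphi(x_t)-\mu(\varphi))$ satisfies*
$$|\mathbb EV|\le3D_\alpha(1+n\rho),\qquad\mathbb P\bigl\{|V|>3D_\alpha(n\rho+2n^{3/4})\bigr\}\le2e^{-2\sqrt n}.$$

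## 3 An impossibility result for rings

We begin with a special case, which shows what a general strategy can hope for. A *ring* has $S\ge3$ states on a directed circle and two actions. "Stay" keeps the current state and yields a Bernoulli payoff whose mean may depend on the state. "Move" leads to the next state and yields $0$. The diameter is $S-1$. In this section, the constant $c(M)$ is that of the default setting, with no restriction on successors.

### 3.1 The asymptotic constant of a symmetric ring

Let $M_v$ be the ring in which every "stay" has mean $1-v$, where $0<v<1/S$.

**Lemma 3.** $\displaystyle c(M_v)\le\frac{S(1-v)}{2\log(1/(Sv))}$.

*Proof.* The set $\mathcal X^\star$ consists of the "stay" pairs. Let $\theta'\in\mathrm{Alt}$. Denote by $r'_i$ the mean payoff of the move at state $i$, and by $\alpha_i$ the probability that it leads to $i+1$. By (3), this pair has divergence $\log\frac1{1-r'_i}+\log\frac1{\alpha_i}$.

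Some cycle of $\theta'$ has gain larger than $1-v$. It contains only moves, because the "stay" pairs are unchanged and absorbing. Its invariant law $\mu$ satisfies $\sum_i\mu_i(1-r'_i)<v$ and $\mu_{i+1}\ge\alpha_i\mu_i$. Choose $i$ with $\mu_i\ge1/S$. Then
$$1-r'_i<Sv\qquad\text{and}\qquad\alpha_i(1-r'_{i+1})<Sv .$$
The divergences of the moves at $i$ and $i+1$ thus sum to at least $2\log(1/(Sv))$. Hence the flow that puts weight $1/(2\log(1/(Sv)))$ on each move is feasible. ∎

### 3.2 Statement and analysis

**Theorem 1.** *Let $S\ge3$ and $1\le\lambda<2-2/S$. If a strategy satisfies $\limsup_TR_T(M_v)/\log T\le\lambda\,c(M_v)$ for all $v\in(0,1/S)$, then*
$$\limsup_{T\to\infty}\ \sup_{M\text{ ring}}\ \frac{R_T(M)}{\sqrt T}=+\infty .$$

With $\lambda=1$, the theorem covers every asymptotically optimal strategy. Such a strategy travels so rarely that it leaves some optimal state unobserved for too long.

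*Proof.* Choose $\omega>1$ and $\delta\in(0,1)$ with $\lambda S\omega/2<(1-\delta)(S-1)$. Let $J=\lceil v^{-\omega}\rceil$.

**Step 1: A state is neglected.** In $M_v$, the regret is $1-v$ times the expected number of moves. Consider the windows of rounds $(J^j,J^{j+1}]$. By Lemma 3, the Cesàro averages of the expected numbers of moves per window have upper limit at most
$$\frac{\lambda S\log J}{2\log(1/(Sv))}.$$
This tends to $\lambda S\omega/2$ as $v\to0$. For small $v$, there are therefore infinitely many windows $(t,Jt]$ with at most $(1-\delta)(S-1)$ expected moves.

By Markov's inequality, such a window contains at most $S-2$ moves with probability at least $\delta$. In that case some state is not visited during the window. So there is a state $i$ for which the event $F=\{i\text{ is not visited during }(t,Jt]\}$ has probability at least $\delta/S$.

**Step 2: Improving the neglected state.** Let $M'$ be obtained from $M_v$ by raising the mean of "stay" at $i$ by
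$$d=\frac{\delta}{2S}\sqrt{v/t}.$$
This is a ring for large $t$. The event $F$ depends on the payoff sequence of the modified pair only through its first $t$ elements. The divergence between the two Bernoulli laws is at most $d^2/(v(1-v))\le2d^2/v$. By Pinsker's inequality, the probability of $F$ changes by at most $\delta/(2S)$, so it is at least $\delta/(2S)$ in $M'$.

In $M'$, every round has nonnegative regret, and each round spent outside $i$ has regret at least $d$. At $T=Jt$ we get
$$R_T(M')\ge\frac{\delta}{2S}(J-1)\,t\,d\ge\frac{\delta^2}{8S^2}\sqrt{vJ}\,\sqrt T .$$
This holds for infinitely many $T$. Finally, $vJ\ge v^{1-\omega}\to\infty$ as $v\to0$. ∎

## 4 A finite-time analysis in the case of communicating models

### 4.1 Some useful properties of the gain and of the divergences

In this subsection $M$ is a fixed communicating model. We call $\theta'$ *$\alpha$-supported* if $p'_x(s)\ge\alpha$ whenever $p_x(s)>0$. We write $[\theta^1|\theta^2]$ for the parameter equal to $\theta^1$ on $\mathcal X^\star$ and to $\theta^2$ on $\mathcal Z$. The proofs of the next three lemmas are in the appendix.

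**Lemma 4.** *If $\theta^1$ is $\alpha$-supported, then $g(\theta^2)\le g(\theta^1)+D_\alpha\|\theta^2-\theta^1\|$ for all $\theta^2\in\Theta$. Moreover, there is a constant $C$, depending only on $M$, such that $\hat p_x\ge p_x/2$ and $p_x(s)>0$ imply $p'_x(s)\ge e^{-C(1+\hat I_x(\theta'))}$ for all $\theta'$.*

**Lemma 5.** *For all $\Lambda,\delta>0$ there is $\rho>0$ such that $\rho$-accurate estimates satisfy the following, for all $x$ and $\theta'$. The quantities $\hat I_x(\theta')$ and $I_x(\theta')$ are both finite or both infinite. If one of them is at most $\Lambda$, they differ by at most $\delta$.*

**Lemma 6.** *The constant $c(M)$ is finite. For each $\delta>0$ there is a finite set $\mathcal N\subseteq\mathrm{Alt}$ such that every $\theta'\in\mathrm{Alt}$ admits a $\theta^\circ\in\mathcal N$ with $I_x(\theta^\circ)\le I_x(\theta')+\delta$ for all $x$.*

### 4.2 The strategy and a general performance guarantee

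We use the sequences
$$\ell_k=k!,\qquad L_k=\log\ell_k,\qquad q_k=\sqrt{\ell_k}\,L_k^2,\qquad\gamma_b=\frac1{\sqrt{\log(b+2)}},\qquad\beta(t)=\sqrt t\,\log^3t .$$
The strategy maintains a collection $\mathcal G$ of cycles. It explores in *blocks* and exploits in *sweeps*.

**Blocks.** Block number $b$ has three parts.

1. Play uniformly random actions for $\lceil\gamma_bb^2\rceil$ rounds.
2. Compute $\hat\theta$, and reset $\mathcal G$ to the collection of cycles of $\hat\theta$ with gain at least $g(\hat\theta)-\gamma_b$.
3. Play a plan, as described next.

A *plan* is a stationary policy $\pi$ with all $\pi(a|s)\ge\gamma_b/A$, together with a number $\tau\in[\gamma_b,1/\gamma_b]$; all entries are rational. Its flow $\eta$ is $\tau$ times the invariant law of $\pi$ under $\hat p$. Its cost is $\sum_x\eta_x(g(\hat\theta)-\hat r_x)$.

The plan is *sufficient* if $\sum_x\eta_x\hat I_x(\theta')\ge1$ for every $\theta'$ that agrees with $\hat\theta$ on the cycles of $\mathcal G$ and has $g(\theta')\ge g(\hat\theta)+\gamma_b$. The block takes the first sufficient plan, in a fixed enumeration, whose cost is within $\gamma_b$ of the infimum over sufficient plans. It plays $\pi$ for $\lceil\tau b^2\rceil$ rounds. This part is skipped if $\hat\theta$ is not communicating or if no plan is sufficient. A block lasts at most $4b^3$ rounds.

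**Sweeps.** The sweep of $\mathcal G$ at level $k$ lasts $\ell_k$ rounds. It plays the policies $\pi_G$, $G\in\mathcal G$, one after the other, for stretches whose lengths differ by at most one.

The sweep is *certified* if, for all $\theta'\in\mathcal C(L_k)$, all $G\in\mathcal G$, all initial states and all $n\le\ell_k$, the regret of $\pi_G$ over $n$ rounds under $\theta'$ is at most $q_k/|\mathcal G|$.

---

*Parameter:* a fallback algorithm, which may be told its horizon.

*Initialization:* $b=0$, $Q=0$, and $\mathcal G$ arbitrary. Every collection has a counter $k(\mathcal G)=1$.

*Repeat,* with $t$ the index of the next round and $k=k(\mathcal G)$:

- Propose the first applicable option:
  - (a) if $\ell_k\le b$, the sweep of $\mathcal G$ at level $k$, with charge $\ell_k$;
  - (b) if $k\ge2$ and this sweep is certified, the same sweep, with charge $q_k$;
  - (c) block number $b+1$, with charge $4(b+1)^3$.
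- If $Q$ plus the charge is at most $\beta(t)$, carry out the proposal and add its charge to $Q$. Then increase $k(\mathcal G)$ by one after a sweep, or $b$ by one after a block.
- Otherwise, run a fresh copy of the fallback algorithm for $t$ rounds.

---

*Figure 1: The certified $\mathcal K_{\inf}$-strategy.*

For a model $M$, let $B_M$ be any nonnegative nondecreasing function with the following property. The fallback algorithm with horizon $m$ has regret at most $B_M(m)$ at every round $n\le m$, from every initial state. The strategy does not use $B_M$.

**Theorem 2.** *The strategy of Figure 1 has the following two properties.*

*(i) For every model $M$ and every $T\ge1$,*
$$R_T\le3\sqrt T\log^3T+\sum_{0\le j\le\log_2T}B_M(2^{-j}T).$$

*(ii) For every communicating model $M$ and every $\varepsilon>0$, there is a finite $C(M,\varepsilon)$ such that, for all $T\ge1$,*
$$R_T\le\bigl(c(M)+\varepsilon\bigr)\log T+C(M,\varepsilon).$$

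By (ii) and (1), the strategy is asymptotically optimal, whatever the fallback algorithm.

The first term in (i) does not depend on $S$, $A$ or $M$. A bound at horizon $m$ extends to earlier rounds at an additive cost $H$, because the regret over the remaining rounds is at least $-H$. With the algorithm of Boone and Zhang (2024) as fallback, the leading term in (i) is therefore $\sqrt{(1+H)SAT}$ up to logarithms. By Theorem 1, it cannot be reduced to a constant multiple of $\sqrt{DSAT}$.

*Proof.* Step 1 proves (i). Steps 2 to 6 prove (ii).

**Step 1: The worst-case bound.** We split $R_T=\mathbb E\sum_{t\le T}(g-r_{x_t})$ over blocks, sweeps and fallback runs. The charges of those started by round $T$ sum to at most $\beta(T)$.

A block, or a sweep of type (a), has regret at most its length, hence at most its charge. A sweep of type (b) has conditional expected regret at most $q_k$ if $\theta\in\mathcal C(L_k)$ when it starts, and at most $\ell_k$ otherwise. There are at most $\beta(T)/q_k$ such sweeps at level $k$. By Lemma 1, blocks and sweeps contribute at most
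$$\beta(T)+\sum_{k\ge2}\frac{\beta(T)}{q_k}\,\ell_k\,e^{-L_k}\le3\beta(T).$$

A fallback run started at round $t$ occupies the rounds up to $2t-1$. Each interval $(2^{-j-1}T,2^{-j}T]$ thus contains the start of at most one run. That run has conditional expected regret at most $B_M(2^{-j}T)$. This proves (i).

**Step 2: Random thresholds with finite moments.** Fix a communicating $M$ and $\varepsilon\in(0,1/2)$, and write $c=c(M)$. Below, $C$, $c_0$ and $c_1$ are positive constants that depend only on $M$ and $\varepsilon$. The value of $C$ may change from line to line.

Choose $\Gamma\ge1$ such that $\eta\ge0$ and $\sum\eta_x\Delta_x\le c+1$ imply $\sum_{x\in\mathcal Z}\eta_x\le\Gamma$. Let $\delta=\varepsilon/(4\Gamma)$, and take $\mathcal N$ from Lemma 6. Let $\Lambda$ bound all $I_x(\theta^\circ)$ with $\theta^\circ\in\mathcal N$. The integers $b_0$ and $k_0$ are constants, large enough for the comparisons made below.

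*Samples.* Let $\rho(n)=(\log n)/\sqrt n$, which decreases for $n\ge8$. Let $n_0$ be the least integer such that, for every pair and all $n\ge n_0$, the first $n$ samples give $\rho(n)$-accurate estimates. By the Dvoretzky–Kiefer–Wolfowitz and Hoeffding inequalities,
$$\mathbb P\{n_0>n\}\le C\sum_{m\ge n}e^{-(\log m)^2/C}.$$
So all moments of $n_0$ are finite.

*Blocks.* Call block $b\ge b_0$ *faulty* if it is carried out and one of two events occurs.

- Its uniform part visits some pair fewer than $2c_0\gamma_bb^2$ times.
- The estimates of its second part are $\rho(b)$-accurate, a plan with flow $\eta$ is played, and the plan visits some pair $x$ a number of times that differs from $b^2\eta_x$ by more than $b^{7/4}$.

For the first event, apply Lemma 2 with $\tilde p=p$ and take $c_0$ small. For the second, apply it with $\tilde p=\hat p$. Here $D_\alpha\le C\gamma_b^{-S}$, so the deviation allowed by the lemma is $b^{3/2}$ times a power of $\log b$. Hence block $b$ is faulty with probability at most $4SA\,e^{-2b\sqrt{\gamma_b}}$.

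Let $\sigma$ be the least integer, at least $\max\{b_0,n_0\}$, such that no block of index at least $\sigma$ is faulty. After the uniform part of a block $b\ge\sigma$, all counts exceed $b$. From then on, the estimates are $\rho(b)$-accurate.

*Sweeps.* Call the sweep of $\mathcal G^\star$ at level $k$ faulty if it is carried out and visits some pair of $\mathcal X^\star$ fewer than $c_1\ell_k$ times. Lemma 2 applies to each $\pi_G$ with $G\in\mathcal G^\star$. For small $c_1$, this sweep is thus faulty with probability at most $Ce^{-\sqrt{\ell_k}/C}$.

Let $\kappa$ be the least integer, at least $k_0$, such that no sweep of level at least $\kappa$ is faulty. The tail bounds above show that
$$\xi=\sigma+\ell_\kappa$$
has finite moments of all orders.

**Step 3: Late blocks follow nearly optimal plans.** Consider a block $b\ge\sigma$. The kernels $\hat p$ and $p$ have the same supports, hence the same cycles. The gains of these cycles differ by $O(\rho(b))$. Since $\rho(b)=o(\gamma_b)$ and $\gamma_b\to0$, the block sets $\mathcal G=\mathcal G^\star$.

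We claim that it plays a plan whose flow $\eta^{(b)}$ satisfies
$$\sum_x\eta^{(b)}_x\Delta_x\le c+2\varepsilon,\qquad\sum_{x\in\mathcal Z}\eta^{(b)}_xI_x(\theta^\circ)\ge1-\delta\Gamma\quad\text{for all }\theta^\circ\in\mathcal N.\tag{5}$$

*A cheap plan is sufficient.* Start from a nearly optimal flow in the definition of $c$. Inflate it slightly and add a small multiple of the flow of the uniform policy. This gives a flow $\eta^*$ with positive entries such that
$$\sum_x\eta^*_x\Delta_x<c+\varepsilon,\qquad\inf_{\theta'\in\mathrm{Alt}}\sum_x\eta^*_xI_x(\theta')>1 .$$
It is a multiple $\tau^*$ of the invariant law of a policy $\pi^*$. After a small perturbation, we may take $(\pi^*,\tau^*)$ rational. For large $b$ this is a plan, and its flow $\hat\eta^*$ under $\hat p$ tends to $\eta^*$ as the accuracy improves.

Suppose that this plan is not sufficient. Then some $\theta'$ agrees with $\hat\theta$ on $\mathcal X^\star$ and satisfies
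$$g(\theta')\ge g(\hat\theta)+\gamma_b,\qquad\sum_x\hat\eta^*_x\hat I_x(\theta')<1 .$$
All $\hat I_x(\theta')$ are then at most $C$. By Lemma 4, $\theta''=[\theta|\theta']$ is $(1/C)$-supported, and
$$g(\theta'')\ge g(\theta')-C\rho(b)\ge g+\gamma_b-C\rho(b)>g .$$
By Lemma 5, $\theta''\in\mathrm{Alt}$ and $\sum_x\eta^*_xI_x(\theta'')\le1+o(1)$ as $b\to\infty$, uniformly over $\rho(b)$-accurate estimates. This contradicts the choice of $\eta^*$ for $b\ge b_0$.

*The cost of the chosen plan.* The flow $\eta$ of any plan is a flow of $\hat\theta$, so
$$\sum_x\eta_x\Delta_x=\sum_x\eta_x\bigl(g-r_x+(\hat p_x-p_x)h\bigr).$$
This differs from the cost of the plan by at most $C\rho(b)/\gamma_b$. Comparing the chosen plan with $(\pi^*,\tau^*)$ gives the first inequality in (5). In particular, $\sum_{x\in\mathcal Z}\eta^{(b)}_x\le\Gamma$.

*Its information.* Let $\theta^\circ\in\mathcal N$. The parameter $[\hat\theta|\theta^\circ]$ is $(1/C)$-supported, so its gain is at least $g(\theta^\circ)-C\rho(b)$. As $\mathcal N$ is finite and $g(\theta^\circ)>g$, this exceeds $g(\hat\theta)+\gamma_b$ for $b\ge b_0$. Sufficiency gives $\sum_{x\in\mathcal Z}\eta^{(b)}_x\hat I_x(\theta^\circ)\ge1$. Lemma 5 then gives the second inequality in (5).

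The block is not faulty, so the number $n^{(b)}_x$ of its visits to $x$ satisfies
$$b^2\eta^{(b)}_x+c_0\gamma_bb^2\le n^{(b)}_x\le b^2\eta^{(b)}_x+3\gamma_bb^2 .\tag{6}$$
By (5) and (6), the gaps of the pairs it plays sum to at most $(c+3\varepsilon)b^2$.

**Step 4: Enough exploration yields a certificate.** Suppose that $b\ge\sigma$ blocks have been completed, that $k=k(\mathcal G^\star)>\kappa$, and that
$$W:=\sum_{i=\sigma}^bi^2>\frac{L_k+SA}{1-\varepsilon}.\tag{7}$$
We show that the sweep of $\mathcal G^\star$ at level $k$ is certified. Let $\theta'\in\mathcal C(L_k)$ and $\theta''=[\theta|\theta']$.

All counts exceed $b_0$, so $(S+2)\log(N_x+1)\le\delta N_x$. Therefore
$$\sum_xN_x\bigl(\hat I_x(\theta')-\delta\bigr)_+\le L_k+SA.\tag{8}$$
By (6) and $b\le W$, we also have
$$N_x\ge c_0\gamma_bW\ge\frac{c_0W}{\sqrt{\log(W+2)}}\ge\frac{L_k}{C\sqrt{\log L_k}} .$$
Thus $\hat I_x(\theta')\le C\sqrt{\log L_k}$ for all $x$. By Lemma 4, $\theta''$ is $\alpha$-supported with $\alpha=e^{-C\sqrt{\log L_k}}$. Let $D'=D_{\alpha/A}$, and note that $D'=L_k^{o(1)}$ as $k\to\infty$.

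*The gain of $\theta''$ is at most $g$.* Otherwise $\theta''\in\mathrm{Alt}$, its divergences being finite by Lemma 5. Take the corresponding $\theta^\circ\in\mathcal N$ from Lemma 6. For $x\in\mathcal Z$,
$$\hat I_x(\theta')\ge I_x(\theta^\circ)-2\delta .$$
Indeed, this is clear if $\hat I_x(\theta')>\Lambda$, and it follows from Lemma 5 otherwise. Combining (8), (6) and (5),
$$L_k+SA\ge\sum_{i=\sigma}^bi^2\sum_{x\in\mathcal Z}\eta^{(i)}_x\bigl(I_x(\theta^\circ)-3\delta\bigr)\ge W(1-4\delta\Gamma)=W(1-\varepsilon).$$
This contradicts (7).

*The parameters $\theta'$ and $\theta''$ are close.* They differ only on $\mathcal X^\star$. The sweep at level $k-1$ was not faulty, so $N_x\ge c_1\ell_{k-1}$ on $\mathcal X^\star$. The definition of $\mathcal C(L_k)$ then gives $\hat I_x(\theta')\le CL_k/\ell_{k-1}$ on $\mathcal X^\star$. By (4) and the definition of $n_0$,
$$\|\theta'-\theta''\|\le\rho':=CL_k/\sqrt{\ell_{k-1}} .$$

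*Conclusion.* Lemma 4 gives $g(\theta')\le g+D'\rho'$. Let $G\in\mathcal G^\star$. Under $\theta''$, the policy $\pi_G$ has $G$ as its only recurrent class, with gain $g$. Apply Lemma 2 with $\tilde p=p''$ and $\varphi=r''$. It shows that, under $\theta'$, this policy earns at least
$$ng-n\rho'-3D'(1+n\rho')$$
in $n$ rounds, in expectation. For $n\le\ell_k$, its regret under $\theta'$ is therefore at most
$$CD'(1+\ell_k\rho')\le CD'\sqrt{k\ell_k}\,L_k .$$
Since $k\le L_k$ for $k\ge6$, this is at most $\sqrt{\ell_k}\,L_k^{3/2+o(1)}$. It is thus at most $q_k/|\mathcal G^\star|$ for $k\ge k_0$.

**Step 5: Counting the blocks and the fallback runs.** Let $k_t$ be the largest $k$ with $\ell_{k-1}\le t$. A sweep considered at round $t$ has level at most $k_t$, because the previous sweep of the same collection has been completed. Moreover, $k_t=o(\log t)$ and $L_{k_t}\le\log t+\log k_t$.

Suppose that block $b+1$ is proposed at round $t$. Then one of the following holds:

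- $b<\sigma$;
- the current level $k$ is at most $\kappa$, and then $b<\ell_\kappa$ because option (a) did not apply;
- inequality (7) fails, by Step 4.

In all cases, $\sum_{i\le b}i^2\le(L_{k_t}+SA)/(1-\varepsilon)+\xi^3$. Let $b_t$ be the largest index of a block proposed up to round $t$. Using $(b+1)^2\le\varepsilon\sum_{i\le b}i^2+C$, we get
$$\sum_{i\le b_t}i^2\le\frac{1+\varepsilon}{1-\varepsilon}L_{k_t}+C\xi^3.\tag{9}$$
In particular, $b_t\le C(\xi+\log t)$.

There are finitely many collections, and each is swept at most once per level. At round $t$, the sum of $Q$ and of the proposed charge is thus at most
$$4b_t^4+Cb_t+C\sum_{k\le k_t}q_k\le C\xi^4+C\sqrt t\,(1+\log t)^{5/2}.$$
This is at most $\beta(t)$ once $t\ge C\xi^8$. Hence the fallback runs occupy at most $C\xi^8$ rounds in total.

**Step 6: Summing the gaps.** By (2), it suffices to bound $\mathbb E\sum_{t\le T}\Delta_{x_t}$.

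The fallback runs, and the blocks of index below $\sigma$, contribute at most $C\,\mathbb E[\xi^8]\le C$. By Step 3 and (9), the other blocks contribute at most
$$(c+3\varepsilon)\,\frac{1+\varepsilon}{1-\varepsilon}\,L_{k_T}+C .$$

It remains to treat the sweeps. In a finite Markov chain, the expected payoff over $n$ rounds differs by a bounded amount from $n$ times the long-run average. Each of the finitely many policies $\pi_G$ is therefore of one of two kinds.

- It is *good*: the expected sum of its gaps is at most $C$, from every state and over any number of rounds.
- From some state, its regret over $n$ rounds is at least $n/C-C$ for all $n$.

All policies of $\mathcal G^\star$ are good. Other collections are current only while $b<\sigma$, so their sweeps of type (a) have total length at most $C\sigma$.

A sweep of type (b) at a level $k\ge k_0$ uses only good policies if $\theta\in\mathcal C(L_k)$, because $\ell_k/C-C>q_k$. The opposite case has probability at most $1/\ell_k$ by Lemma 1, and costs at most $C\ell_k$. The levels below $k_0$ cost at most $C$ in total. Altogether, the sweeps contribute at most $Ck_T$.

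We have proved that
$$R_T\le(c+3\varepsilon)\,\frac{1+\varepsilon}{1-\varepsilon}\,(\log T+\log k_T)+Ck_T .$$
Since $k_T=o(\log T)$ and $\varepsilon$ is arbitrary, (ii) follows. ∎

**Conclusion.** In communicating models, asymptotic optimality is compatible with minimax optimality up to logarithms, but not up to a constant. Three limitations remain. First, the unavoidable factor in front of $\sqrt T$ is shown to be unbounded and at most polylogarithmic, but its exact order is not determined. Second, the constant $C(M,\varepsilon)$ is not explicit. Third, the strategy is not computationally efficient; evaluating $c(M)$ is itself hard (Boone and Maillard, 2025).

## References

- R. Agrawal, D. Teneketzis and V. Anantharam. Asymptotically efficient adaptive allocation schemes for controlled Markov chains: finite parameter space. *IEEE Trans. Automat. Control*, 1989.
- P. Bartlett and A. Tewari. REGAL: a regularization based algorithm for reinforcement learning in weakly communicating MDPs. *UAI*, 2009.
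- V. Boone. Asymptotically optimal regret in communicating Markov decision processes. arXiv preprint, 2025.
- V. Boone, C. Kone, W. Radji, O.-A. Maillard and D. Baudry. Towards instance-dependent regret optimality in episodic MDPs with posterior sampling. arXiv:2610.26029, 2026.
- V. Boone and O.-A. Maillard. The regret lower bound for communicating Markov decision processes. arXiv preprint, 2025.
- V. Boone and Z. Zhang. Achieving tractable minimax optimal regret in average reward MDPs. *NeurIPS*, 2024.
- S. Bubeck and A. Slivkins. The best of both worlds: stochastic and adversarial bandits. *COLT*, 2012.
- A. Burnetas and M. Katehakis. Optimal adaptive policies for sequential allocation problems. *Adv. Appl. Math.*, 1996.
- A. Burnetas and M. Katehakis. Optimal adaptive policies for Markov decision processes. *Math. Oper. Res.*, 1997.
- N. Cesa-Bianchi, O. Dekel and O. Shamir. Online learning with switching costs and other adaptive adversaries. *NIPS*, 2013.
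- T. Cover. Universal portfolios. *Math. Finance*, 1991.
- K. Dong and T. Ma. Asymptotic instance-optimal algorithms for interactive decision making. *ICLR*, 2023.
- A. Garivier, H. Hadiji, P. Ménard and G. Stoltz. KL-UCB-switch: optimal regret bounds for stochastic bandits from both a distribution-dependent and a distribution-free viewpoints. *JMLR*, 2022.
- A. Goldman and A. Tucker. Theory of linear programming. In *Linear Inequalities and Related Systems*, 1956.
- T. Graves and T. L. Lai. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM J. Control Optim.*, 1997.
- J. Honda and A. Takemura. An asymptotically optimal bandit algorithm for bounded support models. *COLT*, 2010.
- T. Jaksch, R. Ortner and P. Auer. Near-optimal regret bounds for reinforcement learning. *JMLR*, 2010.
- T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.*, 1985.
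- O.-A. Maillard, R. Munos and G. Stoltz. A finite-time analysis of multi-armed bandits problems with Kullback-Leibler divergences. *COLT*, 2011.
- P. Ménard and A. Garivier. A minimax and asymptotically optimal algorithm for stochastic bandits. *ALT*, 2017.
- J. Ok, A. Proutiere and D. Tranos. Exploration in structured reinforcement learning. *NeurIPS*, 2018.
- F. Pesquerel and O.-A. Maillard. IMED-RL: regret optimal learning of ergodic Markov decision processes. *NeurIPS*, 2022.
- M. Puterman. *Markov Decision Processes*. Wiley, 1994.
- A. Tirinzoni, M. Pirotta and A. Lazaric. A fully problem-dependent regret lower bound for finite-horizon MDPs. arXiv preprint, 2021.
- A. Wagenmaker and D. Foster. Instance-optimality in interactive decision making: toward a non-asymptotic theory. *COLT*, 2023.
- G. Zamir, V. Boone, M. Zurek and Y. Chen. Closing the log gap: minimax-optimal regret for episodic RL. arXiv:2610.40165, 2026.
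- G. Zamir, M. Zurek and Y. Chen. Optimal variance-dependent regret bounds for infinite-horizon MDPs. arXiv:2603.23926, 2026.

## A Appendix

### A.1 Proof of Lemma 1

Fix a pair $x$, and let $y_1,\dots,y_n$ be its first $n$ payoffs. Suppose that $r_x<1$, and set $e_j=(1-y_j)/(1-r_x)$. These variables are independent and nonnegative, with mean one. Let $\bar e_i$ be the average of their products over the subsets of size $i$. As in the analysis of universal portfolios (Cover, 1991), for $u\in[0,1]$,
$$\prod_{j=1}^n(1-u+ue_j)=\sum_{i=0}^n\binom niu^i(1-u)^{n-i}\,\bar e_i\le\sum_{i=0}^n\bar e_i .$$
By (3), it follows that $\mathbb E\exp\bigl(n\mathcal K_{\inf}(\hat\nu_x,r_x)\bigr)\le n+1$. This is trivially true if $r_x=1$, and the same bound holds for the reflected payoffs.

There are at most $(n+1)^{S-1}$ possible values $p'$ of $\hat p_x$, and each has probability at most $e^{-n\mathcal K(p',p_x)}$. Write $\hat I_{x,n}$ for $\hat I_x$ computed on $n$ samples. By independence of payoffs and successors,
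$$\mathbb E\,e^{n\hat I_{x,n}(\theta)}\le2(n+1)^S .$$
Let $Z_x=\sup_{n\ge1}\bigl(n\hat I_{x,n}(\theta)-(S+2)\log(n+1)\bigr)_+$. Then
$$\mathbb Ee^{Z_x}\le1+2\sum_{n\ge1}(n+1)^{-2}\le e .$$
The $Z_x$ are independent, so Markov's inequality gives $\mathbb P\{\sum_xZ_x>L+SA\}\le e^{-L}$. ∎

### A.2 Proof of Lemma 2

Under $(\pi,\tilde p)$, the distinguished state is reached within $S$ steps with probability at least $\alpha^S$, from every state. Its expected hitting time is thus at most $D_\alpha$.

Let $w(s)$ be the expected sum of $\varphi-\mu(\varphi)$ from $s$ until this hitting time. Then $|w|\le D_\alpha$, and $w$ solves the Poisson equation
$$w(s)=\sum_a\pi(a|s)\bigl(\varphi(s,a)-\mu(\varphi)+\tilde p_{s,a}w\bigr).$$
Under $p'$, consider the variables $\varphi(x_t)-\mu(\varphi)+w(s_{t+1})-w(s_t)$. Their conditional means are at most $D_\alpha\rho$ in absolute value. Their conditional ranges have length at most $3D_\alpha$. Their sum differs from $V$ by at most $2D_\alpha$. The first claim follows, and the second follows from the Hoeffding–Azuma inequality. ∎

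### A.3 Proofs of the properties of the gain and of the divergences

**Proof of Lemma 4.** An $\alpha$-supported parameter $\theta^1$ is communicating, with diameter at most $D_\alpha$. In a communicating model with payoffs in $[0,1]$, the optimality equation has a solution $h^1$ whose span is at most the diameter (Bartlett and Tewari, 2009). Hence, for all $x=(s,a)$,
$$r^2_x+p^2_xh^1-h^1(s)\le g(\theta^1)+D_\alpha\|\theta^2-\theta^1\| .$$
Integrating against a maximizing flow of $\theta^2$ gives the first claim. The second follows from
$$\mathcal K(\hat p_x,p'_x)\ge\hat p_x(s)\log\frac1{p'_x(s)}-\log S.\qquad∎$$

**Proof of Lemma 5.** The definition of $I_x$ involves three divergences. It suffices to show that each of them, truncated at any fixed level, converges uniformly in $\theta'$ as $\rho\to0$.

For small $\rho$, the distributions $\hat p_x$ and $p_x$ have the same support, and their ratios tend to one. So the entropy converges, and $\sum_s\hat p_x(s)\log(1/p'_x(s))$ equals its true counterpart up to a factor that tends to one uniformly in $p'_x$. This settles the transitions.

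For the payoffs, we adapt the concavity argument of Maillard, Munos and Stoltz (2011). If $\nu_x$ is the Dirac mass at $1$, then so is $\hat\nu_x$, and there is nothing to prove. Otherwise, $\hat r_x$ stays away from $1$ for small $\rho$. By the Bernoulli lower bound of Section 2, there is $r_0<1$ such that $\mathcal K_{\inf}(\nu_x,r)$ and $\mathcal K_{\inf}(\hat\nu_x,r)$ both exceed the truncation level for $r\ge r_0$.

Now let $r\le r_0$ and $\zeta\in(0,1)$. The integral in (3) is concave in $u$, vanishes at $0$, and is at most $\log\frac1{1-r_0}$. Restricting the maximum to $u\le1-\zeta$ thus lowers it by at most $\zeta\log\frac1{1-r_0}$. The remaining integrands are monotone in $y$, with oscillation at most $\log\frac1{\zeta(1-r_0)}$. Their integrals under $\hat\nu_x$ and $\nu_x$ differ by at most $\rho$ times this oscillation. Letting $\rho\to0$ and then $\zeta\to0$ gives uniform convergence. The reflected divergence is treated in the same way.

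Finally, $I_x(\theta')$ is infinite exactly when $p'_x$ misses a point of the support of $p_x$, or when $r'_x\in\{0,1\}$ and $\nu_x$ is not the Dirac mass at $r'_x$. For small $\rho$, these conditions are the same for the estimates. ∎

**Proof of Lemma 6.** If $\theta'\in\mathrm{Alt}$, some pair $x=(s,a)$ satisfies $r'_x+p'_xh-h(s)>g$. This pair lies in $\mathcal Z$, where $\Delta_x>0$. By (4) without hats, $I_x(\theta')$ is then bounded below by a positive constant independent of $\theta'$. The flow of the uniform policy has positive entries, so a multiple of it is feasible, and $c(M)<\infty$.

By Dickson's lemma, every subset of $\mathbb N^{\mathcal X}$ has finitely many minimal elements for the coordinatewise order. Apply this to the vectors $(\lceil I_x(\theta')/\delta\rceil)_x$ with $\theta'\in\mathrm{Alt}$. Let $\mathcal N$ contain one parameter for each minimal element. ∎

### A.4 Proof of the lower bound (1)

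The result is that of Boone and Maillard (2025); we include a proof to cover our payoff model.

Fix $\theta'\in\mathrm{Alt}$ and $\delta>0$. Let $M'$ coincide with $M$ on $\mathcal X^\star$. On $\mathcal Z$, give it the transitions $p'_x$ and payoff distributions with means at least $r'_x$, chosen so that the divergence from $M$ at $x$ is at most $I_x(\theta')+\delta$. Then $M'$ is communicating and has gain $g'>g$.

Let $h'$ and $\Delta'$ be the corresponding function and gaps. For some constant $C>0$ and all $x=(s,a)$,
$$\Delta'_x\ge g'-g-C\,\mathbb I_{\{x\in\mathcal Z\}}+p'_x(h-h')-(h-h')(s).$$
Along a trajectory of $M'$, the last two terms sum to a martingale with bounded increments, plus a bounded quantity.

Let $d=(g'-g)/3$, and let $F$ be the event that at most $dT/C$ of the first $T$ rounds are spent in $\mathcal Z$. On $F$, we have $\sum_{t\le T}\Delta'_{x_t}\ge dT$, except with exponentially small probability under $M'$. By (2), Markov's inequality and the assumption on the strategy, $\mathbb P_{M'}(F)\le T^{-1+o(1)}$. For the same reasons, $\mathbb P_M(F)\to1$.

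Let $N_x(T)$ be the number of visits to $x$ in $T$ rounds. The chain rule and data processing give
$$\sum_{x\in\mathcal Z}\mathbb E_M[N_x(T)]\,\bigl(I_x(\theta')+\delta\bigr)\ge\mathbb P_M(F)\log\frac1{\mathbb P_{M'}(F)}-\log2\ge(1-o(1))\log T .$$

We may assume that the lower limit in (1) is finite. By (2), along a subsequence that attains it, $\bigl(\mathbb E_M[N_x(T)]/\log T\bigr)_{x\in\mathcal Z}$ converges to a vector $u$. The lower limit equals $\sum_{x\in\mathcal Z}u_x\Delta_x$. Letting $\delta\to0$ above shows that $\sum_{x\in\mathcal Z}u_xI_x(\theta')\ge1$ for all $\theta'\in\mathrm{Alt}$.

The full vector $\bigl(\mathbb E_M[N_x(T)]/\log T\bigr)_{x\in\mathcal X}$ violates each flow equation by at most $1/\log T$. Consider the linear map that sends $\eta$ to its defects in the flow equations and its restriction to $\mathcal Z$. The image of the nonnegative orthant under this map is closed. Hence some flow has restriction $u$ to $\mathcal Z$. This flow is feasible in the definition of $c(M)$, which proves (1). ∎
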